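\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complete positivity and self-adjointness beyond KMS and GNS]{Complete positivity and self-adjointness beyond the KMS and GNS inner products}
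\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amorim and Carlen parameterized the completely positive maps and quantum Markov semigroup generators that are self-adjoint for the KMS or GNS inner product. We determine all inner products in their family for which such a structure theorem holds. For each of the others, including the BKM inner product, every spectrahedral cone occurs as a face. For the BKM inner product and a generic state on the $N\times N$ matrices, some extremal generators need $(1-o(1))N^2/\sqrt2$ jump operators, and the constant is sharp.
\end{abstract}

\maketitle

\centerline{Keywords: quantum Markov semigroup, detailed balance, spectrahedral cone.}

\section{Introduction}

\subsection{The setting and notation}

Fix a positive definite density matrix $\sigma\in\cM_N(\C)$, $N\geq2$. Write $\lambda_i=e^{x_i}$ for its eigenvalues and ${\rm mult}(\sigma)$ for their largest multiplicity. A probability measure $m$ on $[0,1]$ defines the inner product
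$$\ip{B}{A}_m=\int_0^1\tr[B^*\sigma^sA\sigma^{1-s}]\,{\rm d}m(s)\ .$$
The measures $\delta_0$, $\delta_{1/2}$ and ${\rm d}s$ give the GNS, KMS and BKM inner products. As in \cite{AC}, $m$ is {\em even} if it is invariant under $s\mapsto1-s$, and a map on $\cM_N(\C)$ is {\em Hermitian} if it commutes with $A\mapsto A^*$. Put
$$g(\omega)=\int_0^1e^{(s-1/2)\omega}\,{\rm d}m(s)\ ,\qquad \ell(\omega)=\log\frac{g(\omega)}{g(-\omega)}\ ,\qquad\omega\in\R\ .$$
The function $\ell$ is odd and analytic, and it vanishes when $m$ is even.

Let $CP_m$ and $QMS_m$ be the cones of completely positive (CP) maps and of quantum Markov semigroup (QMS) generators that are self-adjoint for $\ip\cdot\cdot_m$. Their elements have the forms \cite{Choi,GKS,Lin}
$$\Psi(A)=\sum_{j=1}^MV_j^*AV_j\qquad{\rm and}\qquad\cL(A)=G^*A+AG+\sum_{j=1}^MV_j^*AV_j\ ,\quad \cL(\one)=0\ .$$
The least possible $M$ is the {\em rank} of $\Psi$ or $\cL$. An element is {\em extremal} if it spans an extreme ray. By a {\em face} we always mean the zero set of a linear functional that is non-negative on the cone. A {\em spectrahedral cone} is a set
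\begin{equation}\label{K}
K=\Big\{t\in\R^f\ :\ \sum_{j=1}^ft_jA_j\geq0\Big\}\ ,
\end{equation}
where $A_1,\dots,A_f$ are linearly independent self-adjoint $n\times n$ matrices.

\subsection{The problems considered}

Building on work of Alicki \cite{A76} and of Fagnola and Umanit\`a \cite{FU}, Amorim and Carlen \cite{AC} proved the following structure theorem. The cone $CP_{KMS}$ is generated by the maps $A\mapsto V^*AV$ with $\sigma^{-1/2}V\sigma^{1/2}=V^*$. The cone $QMS_{KMS}$ is the image, under an explicit linear bijection, of the subcone generated by the traceless $V$. In particular, all extremal elements have rank one.

The GNS case is similar \cite{A76,AC}. Write $V=\sum_\omega V_\omega$ with $\sigma V_\omega\sigma^{-1}=e^\omega V_\omega$. Then $CP_{GNS}$ and $QMS_{GNS}$ are generated respectively by the maps
$$\Psi(A)=\sum_\omega\big(e^{\omega/2}V_\omega^*AV_\omega+e^{-\omega/2}V_\omega AV_\omega^*\big)\qquad{\rm and}\qquad\Psi-\tfrac12\{\Psi(\one),\,\cdot\,\}\ ,$$
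and extremal elements have rank at most two. The next definition isolates what these descriptions have in common.

\begin{defi}
A {\em quadratic parameterization} of a cone $C$ is a homogeneous quadratic map $Q$ from a finite dimensional real vector space into $C$ such that each element of $C$ is a finite sum of values of $Q$.
\end{defi}

Amorim and Carlen treat all point masses $m$, and they describe $QMS_m$ for even $m$ when $N=2$. They leave the general case open, and single out the BKM inner product. It is of particular interest because an ergodic Lindblad equation is a gradient flow of the relative entropy exactly when its generator is BKM self-adjoint \cite{CM20,BM}. It has since been shown that neither of BKM and KMS self-adjointness implies the other \cite{BHR}. Detailed balance for all quantum Fisher metrics at once is studied in \cite{SASS}, and structure theorems for the GNS and KMS cases have been carried over to von Neumann algebras \cite{W,VW}. We know of no structure theorem for $QMS_{BKM}$ with $N>2$.

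Our main result gives the exact range of measures to which the theorem of Amorim and Carlen extends.

\begin{thm}\label{main}
Let $m\neq\delta_{1/2}$ be a probability measure on $[0,1]$.

\smallskip\noindent{\it (i)} If $\ell$ is injective, then $CP_m=CP_{GNS}$ and $QMS_m=QMS_{GNS}$ for all $N$ and $\sigma$.

\smallskip\noindent{\it (ii)} If $\ell$ is not injective, then for every spectrahedral cone $K$ there are $N$ and $\sigma$ such that $K$ is linearly isomorphic to a face of $CP_m$ and to a face of $QMS_m$.

\smallskip\noindent Moreover, for any $m$ and for either of the two cones, the following are equivalent: the cone has a quadratic parameterization for all $N$ and $\sigma$; the ranks of its extremal elements are bounded uniformly in $N$ and $\sigma$; either $m=\delta_{1/2}$ or $\ell$ is injective.
\end{thm}

Case {\it (i)} includes every $m\neq\delta_{1/2}$ supported in $[0,\frac12]$. Case {\it (ii)} includes every even $m\neq\delta_{1/2}$, and also some measures that are not even, such as $\frac34\delta_{1/4}+\frac14\delta_1$. Thus a list of the extremal BKM generators in all dimensions would contain a list of the extreme rays of every spectrahedral cone.

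For even $m$, no special choice of $\sigma$ is needed.

\begin{thm}\label{even}
Let $m\neq\delta_{1/2}$ be even.

\smallskip\noindent{\it (i)} If $\sigma\neq N^{-1}\one$, neither $CP_m$ nor $QMS_m$ has a quadratic parameterization.

\smallskip\noindent{\it (ii)} If $N-{\rm mult}(\sigma)>8nf$, the cone \eqref{K} is linearly isomorphic to a face of $CP_m$ and to a face of $QMS_m$.
\end{thm}

We also find what replaces the rank one of the KMS case.

\begin{thm}\label{rank}
There are numbers $\varepsilon_N\to0$ such that the following holds for every even $m\neq\delta_{1/2}$. All extremal elements of $CP_m$ and $QMS_m$ have rank at most $N^2/\sqrt2$. For a dense open set of $\sigma$, both cones have extremal elements of rank at least $(1-\varepsilon_N)N^2/\sqrt2$.
\end{thm}

We do not determine the exact maximal rank for fixed $N$.

Several ingredients are known. The linear relation \eqref{rel} below is from \cite{AC}. The short proof of Theorem~\ref{main}{\it (i)} extends the argument for point masses in \cite{A76,FU,CM17,AC}. The description of faces by ranges is that of \cite{RG}, and the upper bound in Theorem~\ref{rank} is Pataki's dimension count \cite{Pat}. For the lower bound we choose Gram vectors one at a time, as Lov\'asz, Saks and Schrijver \cite{LSS} do for orthogonal representations of graphs. The reduction in the appendix is modeled on the reflection functors of \cite{BGP}.

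\section{Background material}

\subsection{Characteristic matrices and faces}

A {\em site} is a pair $\alpha=(\alpha_1,\alpha_2)\in\{1,\dots,N\}^2$. Put $\alpha'=(\alpha_2,\alpha_1)$. We call $\alpha$ {\em diagonal} if $\alpha=\alpha'$, and a set $I$ of sites {\em symmetric} if $I'=I$. Let $E_\alpha$ be the matrix units in an eigenbasis of $\sigma$. Each linear map $\Phi$ on $\cM_N(\C)$ has a unique expansion
$$\Phi(A)=\sum_{\alpha,\beta}(\lambda_{\alpha_2}\lambda_{\beta_2})^{-1/2}B_{\alpha\beta}\,E_\alpha^*AE_\beta\ ,$$
and we identify $\Phi$ with the matrix $B$. It is Hermitian when $B=B^*$ and CP when $B\geq0$, in which case its rank is that of $B$. Also,
\begin{equation}\label{unit}
\Phi(\one)_{jl}=(\lambda_j\lambda_l)^{-1/2}\sum_iB_{(i,j)(i,l)}\ .
\end{equation}
Let $\xi_{(i,j)}=\sqrt{\lambda_i}\,\delta_{ij}$. The maps $A\mapsto G^*A+AG$ correspond to the matrices $\xi\eta^*+\eta\xi^*$. A Hermitian $\cL$ with $\cL(\one)=0$ is a QMS generator exactly when the compression of $B$ to $\xi^\perp$ is positive semidefinite \cite{GKS}, and its rank is the rank of this compression.

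The $E_{(j,l)}$ are orthogonal for $\ip\cdot\cdot_m$, with squared norms $\sqrt{\lambda_j\lambda_l}\,g(x_j-x_l)$. Hence $\Phi$ is self-adjoint for $\ip\cdot\cdot_m$ if and only if $\cD(B)=0$, where
\begin{equation}\label{rel}
\cD(B)_{\alpha\beta}=B_{\alpha\beta}-\rho_{\alpha\beta}\overline{B_{\alpha'\beta'}}\ ,\qquad
\rho_{\alpha\beta}=\frac{g(x_{\alpha_1}-x_{\beta_1})}{g(x_{\alpha_2}-x_{\beta_2})}\ .
\end{equation}
We apply the real linear map $\cD$ to matrices indexed by $I_1\times I_2$ for any symmetric $I_1,I_2$. Only differences of the $x_i$ occur in \eqref{rel}, so we may ignore the normalization of $\sigma$.

A Hermitian $\cL$ with $\cL(\one)=0$ and $\cD(B)=0$ is determined by its compression. Indeed, if the compression vanishes, then $\cL=i[H,\cdot\,]$ with $H=H^*$, and a self-adjoint operator with imaginary spectrum is zero.

For a subspace $E$ with $\xi\notin E$, define the faces
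\begin{align*}
CP_m[E]&=\{B\in CP_m\ :\ {\rm ran}\,B\subset E\}\ ,\\
QMS_m[E]&=\{B_0+\xi\eta^*+\eta\xi^*\in QMS_m\ :\ B_0\geq0,\ {\rm ran}\,B_0\subset E\}\ .
\end{align*}
If $\Psi\in CP_m$ and $\Psi(\one)$ is diagonal, then
$$\cL_\Psi:=\Psi-\tfrac12\{\Psi(\one),\,\cdot\,\}\in QMS_m\ ,$$
because the second term is real and diagonal in the basis $\{E_\alpha\}$.

\begin{lm}\label{lift}
Let $I$ be a symmetric set of sites with distinct first coordinates. Suppose either that $I$ has no diagonal site, or that there are diagonal sites $p,q\notin I$ with $\rho_{p\gamma}\neq\rho_{q\gamma}$ for all off-diagonal $\gamma\in I$. Then for each subspace $E\subset\C^I$, the map $\Psi\mapsto\cL_\Psi$ is a rank preserving linear bijection from $CP_m[E]$ onto $QMS_m[E]$.
\end{lm}

\begin{proof}
By \eqref{unit}, $\Psi(\one)$ is diagonal. Since $\xi\notin\C^I$, the map is injective and preserves rank. Let $B=B_0+\xi\eta^*+\eta\xi^*\in QMS_m[E]$. A generator is determined by its compression, so it suffices to show that $\cD(B_0)=0$.

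In the first case, $B=B_0$ on $I\times I$. In the second, \eqref{rel} gives $\overline{\eta_\gamma}=\rho_{p\gamma}\eta_{\gamma'}=\rho_{q\gamma}\eta_{\gamma'}$, so $\eta$ vanishes at the off-diagonal sites of $I$. After adding an imaginary multiple of $\xi$ to $\eta$, we may assume that $\eta_p$ is real. Since $B_{pa}$ is real for each diagonal $a$, so is $\eta_a$. Hence $\cD(\xi\eta^*+\eta\xi^*)=0$ on $I\times I$.
\end{proof}

\subsection{Configurations of vectors}

In this subsection $m$ is even. Then $\rho_{\alpha\beta}=\rho_{\beta\alpha}=\rho_{\alpha'\beta'}^{-1}$ and $\rho_{\alpha\alpha}=\rho_{\alpha\alpha'}=1$, and $\cD$ commutes with taking adjoints.

\begin{defi}
A {\em configuration} on a symmetric set $I$ is a matrix $V$ with columns $v_\alpha\in\C^r$, $\alpha\in I$. It is {\em balanced} if $\cD(V^*V)=0$. A balanced $V$ is {\em rigid} if the only self-adjoint $T$ with $\cD(V^*TV)=0$ are the multiples of $\one$. It is {\em regular} if $P\mapsto\cD(V^*P+P^*V)$ maps onto $\{\cD(X):X=X^*\}$.

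Let $V_1,V_2$ be configurations on disjoint sets $I_1,I_2$. They are {\em independent} if $\cD(V_1^*SV_2)=0$ implies $S=0$. We say that $V_1$ is {\em flexible toward} $I_2$ if $P\mapsto\cD(V_1^*P)$ maps onto $\cD(\C^{I_1\times I_2})$.
\end{defi}

Let $E={\rm ran}\,V^*$. If the $v_\alpha$ span $\C^r$, then $T\mapsto V^*TV$ identifies $\{T\geq0:\cD(V^*TV)=0\}$ with $CP_m[E]$. So a rigid configuration in $\C^r$ gives an extremal map of rank $r$.

Put $(J_\beta e)_\alpha=\rho_{\alpha\beta}\overline{e_{\alpha'}}$. Column $\beta$ of $\cD(V^*P)$ is $V^*P_\beta-J_\beta V^*P_{\beta'}$, and it determines column $\beta'$. Hence
\begin{equation}\label{flex}
V\text{ is flexible toward }I_2\text{ if }E+J_\beta E=\C^I\text{ for all }\beta\in I_2\ .
\end{equation}
(For diagonal $\beta$, use that $J_\beta$ is an involution.)

If $V=\bigoplus_cV_c$ is block diagonal, we write $P_{cd}$ for the blocks of a matrix $P$ of the same shape, and $\cN_{cd}$ for the real space of all $\cD(V_c^*SV_d)$. A direct sum of regular configurations is regular provided that the maps
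\begin{equation}\label{cross}
(P_{cd},P_{dc})\mapsto\cD(V_c^*P_{cd}+P_{dc}^*V_d)\ ,\qquad c\neq d\ ,
\end{equation}
are onto $\cD(\C^{I_c\times I_d})$. This holds when one of the two blocks is flexible toward the other.

If $V$ is regular, the implicit function theorem gives for each $P$ a smooth curve with
\begin{equation}\label{curve}
V_\tau=V+\tau P+O(\tau^2)\ ,\qquad\cD(V_\tau^*V_\tau)=\tau\,\cD(V^*P+P^*V)\ .
\end{equation}
The next lemma lets us deform direct sums into rigid configurations.

\begin{lm}\label{link}
Let $V=\bigoplus V_c$ have pairwise independent blocks, and let $V_\tau=V+\tau P+O(\tau^2)$ be a curve of balanced configurations. Suppose that $V_\tau$ fails to be rigid along a sequence $0\neq\tau\to0$. Then there is a self-adjoint $T=\bigoplus T_c$, not a multiple of $\one$, such that $\cD(V_c^*T_cV_c)=0$ for all $c$, and
\begin{equation}\label{linkeq}
\cD\big(V_c^*(T_c-t\one)P_{cd}\big)\in\cN_{cd}\qquad\text{whenever }c\neq d\text{ and }T_d=t\one\ .
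\end{equation}
\end{lm}

\begin{proof}
Choose traceless self-adjoint $T_\tau$ of norm one with $\cD(V_\tau^*T_\tau V_\tau)=0$, and let $T$ be a limit point. Then $\cD(V^*TV)=0$, and $T$ is block diagonal by independence. We have
$$\cD(V^*T_\tau V)+\tau\,\cD(V^*T_\tau P+P^*T_\tau V)=O(\tau^2)\ ,$$
and the $(c,d)$ block of the first term lies in $\cN_{cd}$. Dividing by $\tau$ and passing to the limit gives $\cD(V_c^*T_cP_{cd}+P_{dc}^*T_dV_d)\in\cN_{cd}$. Now subtract $t$ times the identity $\cD(V_c^*P_{cd}+P_{dc}^*V_d)=0$.
\end{proof}

\section{Quadratic parameterizations for $m$ even}

In this section and the next, $m\neq\delta_{1/2}$ is even. Then $\log g$ is even and strictly convex, and it vanishes at $0$.

\begin{lm}\label{noquad}
Let $0<\kappa\neq1$, and let $C_\kappa$ be the cone of positive semidefinite matrices
$$X=\begin{bmatrix}p&\kappa z&\overline z\\ \kappa\overline z&a&\zeta\\ z&\overline\zeta&a\end{bmatrix}\ .$$
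A cone with a face isomorphic to $C_\kappa$ has no quadratic parameterization.
\end{lm}

\begin{proof}
The zero set of a non-negative quadratic form is a subspace, so a quadratic parameterization of a cone restricts to one of each face. Suppose then that $Q$ parameterizes $C_\kappa$. With $k=(1,1,-1)^T$, put
$$\varphi(X)=k^*Xk=p+2(\kappa-1)\Re z+2(a-\Re\zeta)\ .$$
If $\varphi(X)=0$, then $Xk=0$. The last two rows give $z=0$, and the first then gives $p=0$. So the non-negative form $p\circ Q$ vanishes on the null space of $\varphi\circ Q$. Hence $p\leq C\varphi$ on $C_\kappa$ for some constant $C$.

Now take $p=1$, $z=1/(1-\kappa)$ and $\zeta=a-\frac12-\varepsilon$ with $\varepsilon>0$, so that $\varphi(X)=2\varepsilon$. On $e_1,e_2-e_3$ the form $X$ has the positive definite matrix $\left[\begin{smallmatrix}1&-1\\-1&1+2\varepsilon\end{smallmatrix}\right]$. Increasing $a$ adds a multiple of $(e_2+e_3)(e_2+e_3)^*$, so $X\geq0$ for large $a$. Letting $\varepsilon\to0$ gives a contradiction.
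\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}(i)]
Choose $\gamma=(k,l)$ with $x_k\neq x_l$, and put $g_0=g(x_k-x_l)>1$. The face of $CP_m$ supported on the sites $(l,l),\gamma,\gamma'$ is $C_{g_0}$.

For $QMS_m$, identify vectors supported on the diagonal sites with vectors in $\C^N$, multiplied entrywise. Put $\rho_i=\rho_{(i,i)\gamma}$, so that $\rho_k=1/g_0$ and $\rho_l=g_0$, and let
$$\kappa=\frac{g_0\xi_k+\xi_l}{\xi_k+g_0\xi_l}\ .$$
Then $\rho_k<\kappa<\rho_l$ and $\kappa\neq1$. If some $\rho_i$ equals $\kappa$, let $u=e_i$. Otherwise let $u=\xi/(\rho-\kappa)$. In both cases
$$u\notin\C\xi\ ,\qquad(\rho-\kappa)u\in\R\xi\ ,\qquad\rho_ku_k+u_l=0\ .$$

Let $E$ have the basis $u,e_\gamma,e_{\gamma'}$, and let $B=B_0+\xi\eta^*+\eta\xi^*\in QMS_m[E]$. On the diagonal sites, columns $\gamma'$ and $\gamma$ of $B$ are $\overline y$ and $\rho y$, where $y=zu+c\xi$ for some $z,c\in\C$. By \eqref{unit}, the equation $\cL(\one)_{kl}=0$ reads $\rho_ky_k+y_l=0$, so $c=0$. Thus $\rho y=\kappa zu$ modulo $\xi$, and the coefficient matrix of $B_0$ in our basis lies in $C_\kappa$.

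Every element of $C_\kappa$ arises in this way. Choose $\eta_\gamma$ so that column $\gamma$ equals $z\rho u$ on the diagonal sites, let $\eta$ vanish at the other off-diagonal sites, and choose the real numbers $\eta_{(i,i)}$ so that the diagonal of $\cL(\one)$ vanishes. Hence $QMS_m[E]\cong C_\kappa$, and Lemma~\ref{noquad} applies.
\end{proof}

\section{The faces of $CP_m$ and $QMS_m$ for $m$ even}

We prove Theorem~\ref{even}{\it (ii)} by building one rigid configuration for each variable $t_j$ in \eqref{K}, and coupling these through $2n$ diagonal sites.

Order the $x_i$ increasingly. Since $N-{\rm mult}(\sigma)>8nf$, the lowest $4nf+1$ of them are strictly smaller than the highest $4nf+1$. Leave the indices $1$ and $N$ unused. The next $2n$ low indices define diagonal sites $\mu$, which we call the {\em core}. The $2nf$ low indices after these are the first coordinates of sites $\gamma$. The first $2nf$ high indices are the second coordinates of these $\gamma$, and the next $2nf$ define diagonal sites $a$. Thus
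$$x_{\mu_1}\leq x_{\gamma_1}<x_{\delta_2}\leq x_{a_1}\ ,\qquad\rho_{\mu\gamma}<1<\rho_{a\gamma}\ ,$$
where $\delta$ denotes another site of the same kind as $\gamma$, or $\gamma$ itself. Likewise $\rho_{(1,1)\gamma}<1<\rho_{(N,N)\gamma}$, so Lemma~\ref{lift} applies to the set of all $\mu,\gamma,\gamma',a$. We therefore only need to treat $CP_m$.

If $b$ is a site of the same kind as $a$, then
\begin{equation}\label{hol}
\rho_{a\delta}\,\rho_{b\gamma}>\rho_{\gamma\delta}\ .
\end{equation}
To see this, put $\phi=\log g$, $F(s,t)=\phi(s)+\phi(t)-\phi(s-t)$ and $y=\min\{x_{a_1},x_{b_1}\}$. By convexity, $\log(\rho_{a\delta}\rho_{b\gamma}/\rho_{\gamma\delta})$ is at least
$$F(y-x_{\gamma_1},y-x_{\delta_1})-F(y-x_{\gamma_2},y-x_{\delta_2})\ .$$
This is positive, since both partial derivatives of $F$ are positive for $s,t>0$.

\begin{lm}\label{zero}
Let $X$ be a matrix on $\{a,\gamma,\gamma'\}\times\{b,\delta,\delta'\}$ with $\cD(X)=0$. Suppose that row $\gamma$ is $p$ times row $a$, and column $\delta'$ is $q$ times column $b$, where $p,q\in\R\setminus\{0\}$. Then $X=0$. The same holds with $\rho$ replaced by $1/\rho$ in \eqref{rel}.
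\end{lm}

\begin{proof}
The number $s=X_{ab}$ is real. We find $X_{\gamma\delta}=pqs\,\rho_{a\delta}$ and $X_{\gamma'\delta'}=pqs/\rho_{b\gamma}$. Then \eqref{rel} and \eqref{hol} force $s=0$. Hence row $a$ vanishes, then row $\gamma$, and then row $\gamma'$.
\end{proof}

Group the sites outside the core into $2nf$ triples $I_c=\{a,\gamma,\gamma'\}$, labeled by $c=(j,\mu)$ with $1\leq j\leq f$ and $\mu$ in the core. For such a triple put $\kappa=\rho_{a\gamma}$ and $\chi=\rho_{\mu\gamma}$. Take unit vectors $v_\gamma,v_{\gamma'}\in\R^2\subset\C^2$ with inner product $\zeta=\zeta_c\in(-1,1)$, and define
$$v_a=(\kappa-\zeta)v_\gamma+(1-\kappa\zeta)v_{\gamma'}\ ,\qquad v_\mu=(\chi-\zeta)v_\gamma+(1-\chi\zeta)v_{\gamma'}\ .$$
Then $\ip{v_a}{v_\gamma}=\kappa(1-\zeta^2)=\kappa\ip{v_a}{v_{\gamma'}}$, and similarly for $v_\mu$. So we have balanced configurations $V_c$ on $I_c$ and $\widehat V_c$ on $I_c\cup\{\mu\}$.

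\begin{lm}\label{small}
For generic $(\zeta_c)$, each $V_c$ is rigid and flexible toward the complement of $I_c$, the $V_c$ are pairwise independent, and $\bigoplus_\mu\widehat V_{(j,\mu)}$ is regular for each $j$.
\end{lm}

\begin{proof}
Let $T$ be self-adjoint with $\cD(V_c^*TV_c)=0$. After subtracting a multiple of $\one$, we may assume that $\ip{v_\gamma}{Tv_\gamma}=\ip{v_{\gamma'}}{Tv_{\gamma'}}=0$. With $z=\ip{v_{\gamma'}}{Tv_\gamma}$, the $(a,\gamma)$ equation reads $(1-\kappa\zeta)z=\kappa(\kappa-\zeta)z$. Since $\kappa>1$, we get $z=0$. So $V_c$ is rigid.

The other claims are maximal rank conditions for linear systems that depend polynomially on the $\zeta_c$. Each may therefore be checked at a single real value of the parameters, even outside $(-1,1)$. The range of $V_c^*$ is
$$E_c=\{e\ :\ e_a=(\kappa-\zeta)e_\gamma+(1-\kappa\zeta)e_{\gamma'}\}\ .$$
At $\zeta=1/\kappa$ it contains the coordinate vector at $\gamma'$ but not the one at $\gamma$, so \eqref{flex} gives flexibility. Independence says that a matrix $X$ with $\cD(X)=0$, columns in $E_c$ and rows in $E_d$ is zero. At $\zeta_c=1/\kappa_c$, $\zeta_d=\kappa_d$ this is Lemma~\ref{zero}.

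Each $\widehat V_c$ is regular: vary $v_\gamma$ to adjust the $(\gamma,\gamma)$ entry, then $v_a$ to adjust the $(\gamma,a)$ entry, and then $v_\mu$ to adjust column $\mu$, using flexibility. Suppose that \eqref{cross} is not onto for $\widehat V_c,\widehat V_d$, where $c=(j,\mu)$, $d=(j,\nu)$ and $I_d=\{b,\delta,\delta'\}$. Then some $Y\neq0$ is orthogonal, for the real Hilbert--Schmidt product, to $\ker\cD$ and to all $\widehat V_c^*P+Q^*\widehat V_d$. So $X=iY$ satisfies $X_{\alpha\beta}=\rho_{\alpha\beta}^{-1}\overline{X_{\alpha'\beta'}}$, and each column $k$ of $X$ satisfies
$$-k_\gamma=(\kappa-\zeta)k_a+(\chi-\zeta)k_\mu\ ,\qquad-k_{\gamma'}=(1-\kappa\zeta)k_a+(1-\chi\zeta)k_\mu\ .$$
The rows satisfy the corresponding equations for $d$. At $\zeta_c=\chi_c$, $\zeta_d=1/\chi_d$, Lemma~\ref{zero} shows that $X=0$ on $I_c\times I_d$. The same equations express row $\mu$ and column $\nu$ through the other rows and columns. So the system has only the zero solution there, and hence generically.
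\end{proof}

\begin{lm}\label{comp}
Let $\Omega^1,\dots,\Omega^f$ be real antisymmetric matrices indexed by the core, with no zero entry off the diagonal. For each $j$ there is a configuration $\widehat W_j=(w^j_\alpha)$ on the union of the core and the sets $I_{(j,\mu)}$, with the following properties.

\smallskip\noindent{\it (i)} $\Im\ip{w^j_\mu}{w^j_\nu}=\Omega^j_{\mu\nu}$ on the core, and all other entries of $\cD(\widehat W_j^*\widehat W_j)$ vanish.

\smallskip\noindent{\it (ii)} The configurations $W_j$ obtained by deleting the core are rigid and pairwise independent, and the vectors $w^j_\gamma,w^j_{\gamma'}$ span the space $H_j$ in which $W_j$ lies.
\end{lm}

\begin{proof}
Fix $j$, and let $c=(j,\mu)$ and $d=(j,\nu)$ with $\mu<\nu$. Let $\mathcal P$ be the real space of pairs $(\widehat P_{cd},\widehat P_{dc})$ whose image under \eqref{cross}, formed with $\widehat V_c,\widehat V_d$, vanishes except at $(\mu,\nu)$. By regularity, that imaginary entry is a non-zero real linear functional on $\mathcal P$.

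Write $P_{cd}$ for $\widehat P_{cd}$ without its core column. Every $P_{cd}$ occurs in $\mathcal P$, since flexibility lets us solve first for $P_{dc}$ and then for the two core columns. Thus $\cD(V_c^*P_{cd})$ ranges over a real space of dimension $9$, whereas $\dim\cN_{cd}\leq8$. So we can choose an element of $\mathcal P$ with $\cD(V_c^*P_{cd})\notin\cN_{cd}$ and with non-zero $(\mu,\nu)$ entry. Rescale it to make this entry $2i\Omega^j_{\mu\nu}$.

Do this for all $\mu<\nu$, put $\widehat P_{cc}=0$, and take the curve \eqref{curve} through $\bigoplus_\mu\widehat V_{(j,\mu)}$. With the core deleted it is balanced. It is then rigid for small $\tau>0$ by Lemma~\ref{link}: the $T_c$ are scalars because the $V_c$ are rigid, and \eqref{linkeq} makes these scalars equal. Independence and spanning persist for small $\tau$. Multiplying by $\tau^{-1/2}$ gives $\widehat W_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}(ii)]
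The cone $K$ is closed and pointed, so after a linear change of variables we may assume $K\subset[0,\infty)^f$. Choose a basis $(h_\mu)$ of $\C^n$ over $\R$, indexed by the core, with two properties. First, $\Im\ip{h_\mu}{A_jh_\nu}\neq0$ for all $j$ and $\mu\neq\nu$. Second, for each $\gamma$, the only complex linear functionals $\varphi,\psi$ with
\begin{equation}\label{phipsi}
\varphi(h_\mu)=\rho_{\gamma\mu}\overline{\psi(h_\mu)}\qquad\text{for all }\mu
\end{equation}
are zero. The first property is generic. The second is open, and it holds for the basis $\{e_k,ie_k\}$ because $\rho>0$. So such a basis exists.

Apply Lemma~\ref{comp} with $\Omega^j_{\mu\nu}=-\Im\ip{h_\mu}{A_jh_\nu}$. Put $H_0=\C^n$, and define a configuration $V$ in $H_0\oplus H_1\oplus\dots\oplus H_f$ by
$$v_\alpha=w^j_\alpha\ \text{ on the sites of }W_j\ ,\qquad v_\mu=h_\mu+\sum_jw^j_\mu\ \text{ on the core}\ .$$
These vectors span. Let $T=(T_{jk})$ be self-adjoint with $\cD(V^*TV)=0$. Independence and rigidity give $T_{jk}=\delta_{jk}t_j\one$ for $j,k\geq1$. The $(\gamma,\mu)$ equations then reduce to \eqref{phipsi} for $\varphi=\ip{w^j_\gamma}{T_{j0}\,\cdot\,}$ and $\psi=\ip{w^j_{\gamma'}}{T_{j0}\,\cdot\,}$, so $T_{j0}=0$. The remaining equations are
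$$\Im\Big\langle h_\mu,\Big(T_{00}-\sum_jt_jA_j\Big)h_\nu\Big\rangle=0\ .$$
A sesquilinear form is determined by its imaginary part. The solutions are therefore exactly the matrices $T=(\sum_jt_jA_j)\oplus t_1\one\oplus\dots\oplus t_f\one$. Such a $T$ is positive semidefinite if and only if $t\in K$. Hence $CP_m[{\rm ran}\,V^*]\cong K$.
\end{proof}

\section{Self-adjointness for $m$ not even}

Say that $z,w\in\R^2$ {\em resonate} if $\ell(z_1-w_1)=\ell(z_2-w_2)$, and give the site $\alpha$ the position $(x_{\alpha_1},x_{\alpha_2})$. Two sites resonate exactly when $\rho_{\alpha\beta}=\rho_{\beta\alpha}$. If $B=B^*$ and $\cD(B)=0$, comparing the $(\alpha,\beta)$ and $(\beta,\alpha)$ equations shows that
\begin{equation}\label{res}
B_{\alpha\beta}=0\quad\text{unless $\alpha$ and $\beta$ resonate.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Suppose that $\ell$ is injective on the set of differences $x_i-x_j$. Then $\cD(B)=0$ says that $B_{\alpha\beta}=\overline{B_{\alpha'\beta'}}$ when $x_{\alpha_1}-x_{\beta_1}=x_{\alpha_2}-x_{\beta_2}$, and that $B_{\alpha\beta}=0$ otherwise. This is also the condition for $\delta_0$, for which $\ell(\omega)=-\omega$.
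\end{proof}

In the rest of this section $m$ is not even. Then $\ell$ has no period $p\neq0$. Otherwise $g(kp)=g(-kp)$ for all $k\in\Z$, and $m$ would be even by the Weierstrass theorem. In particular $\ell\not\equiv0$, so $\ell$ changes sign at $0$.

\begin{remark}
By analyticity, $\ell$ is injective on the differences $x_i-x_j$ for almost every $\sigma$. So for every $m$ that is not even, the two cones are the GNS cones for almost every $\sigma$. The state in Theorem~\ref{main}{\it (ii)} must then be specially chosen.
\end{remark}

Suppose that $\ell$ is not injective. Then it has a strict local extremum. On an open interval to one side of it, there is an analytic $\psi$ with $\psi'<0$ and $\ell\circ\psi=\ell$. After shrinking the interval, and replacing $\psi$ by its inverse if necessary, we may assume $g\circ\psi\leq g$. For $p\in\R$, points $a_1,\dots,a_M$ of the interval, and $S\subset\{1,\dots,M\}$ with $|S|\leq2$, put
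$$z_S=(p,0)+\sum_{\mu\in S}\big(a_\mu,\psi(a_\mu)\big)\ .$$

\begin{lm}\label{cube}
For generic $p,a_1,\dots,a_M$, the points $z_S$ and $z_{S'}$ do not resonate when $S\neq S'$ and $|S|\equiv|S'|$ modulo $2$. Moreover, no $z_S$ resonates with the reflection of any $z_{S'}$ in the diagonal.
\end{lm}

\begin{proof}
It suffices to show that no such resonance holds identically. If $|S|=|S'|$, take all $a_\mu$ equal and then move one $a_\mu$ with $\mu\in S\setminus S'$ slightly. The coordinates of $z_S-z_{S'}$ are then small and of opposite signs, so $\ell$ separates them.

Next suppose $\ell(a+b)=\ell(\psi(a)+\psi(b))$ identically. Differentiating in $a$ and in $b$ shows that $\psi'$ is constant, say $\psi(a)=v-ua$ with $u>0$. Then $\ell(s)=\ell(v-us)=\ell(2v-us)$ for all $s$. As $\ell$ has no period, $v=0$, and this contradicts the sign change at $0$.

Finally, resonance with a reflected point for all $p$ gives $\ell(s)=\ell(c-s)=-\ell(s-c)$ for some constant $c$. Then $\ell$ is periodic or zero.
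\end{proof}

Passing to real and imaginary parts, which doubles $n$, we may write $K\cong\{T\in\cS:T\geq0\}$ for a space $\cS$ of real symmetric $n\times n$ matrices. Let $\cS$ act by left multiplication on $H_0=\C^{n\times2n}$, with the Hilbert--Schmidt inner product. Call the integers $2k-1$ and $2k$ {\em matched}.

\begin{lm}\label{signs}
There are $h_1,\dots,h_M\in H_0$ and signs $\epsilon_{\mu\nu}=\epsilon_{\nu\mu}$ with the following properties. A self-adjoint operator $T$ on $H_0$ lies in $\cS$ if and only if $\ip{h_\mu}{Th_\nu}=0$ for all matched $\mu,\nu$. If $0\leq T\in\cS$, then $\epsilon_{\mu\nu}\ip{h_\mu}{Th_\nu}\geq0$ for all unmatched $\mu\neq\nu$.
\end{lm}

\begin{proof}
Let $\mathcal Z$ be the set of pairs $(h,h')$ of real $n\times2n$ matrices such that $h$ has rank $n$ and $h'\perp\cS h$. It is an analytic vector bundle over a connected manifold.

Suppose that $\ip{h'}{Th}$ vanishes on a non-empty open subset of $\mathcal Z$. Then it vanishes on all of $\mathcal Z$, so each real $h$ of rank $n$ satisfies $Th=T_hh$ for a unique $T_h\in\cS+i\cS$. Comparing $h=(X,0)$, $(0,Y)$ and $(X,Y)$ for invertible $X,Y$ shows that $T_{(X,0)}=T_{(0,Y)}$. Hence $T\in\cS+i\cS$, and $T\in\cS$ because it is self-adjoint.

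Put $\Omega_\theta=(\cos\theta\,\one,\sin\theta\,\one)$, so that $\ip{\Omega_\theta}{T\Omega_{\theta'}}=\cos(\theta-\theta')\tr[T]$ for $T\in\cS$. Take $4n^4$ distinct angles $\theta_k\in(0,\pi/2)$. Choose $(h_{2k-1},h_{2k})\in\mathcal Z$ successively, close to $(\Omega_{\theta_k},\Omega_{\theta_k+\pi/2})$. By the previous paragraph, each choice can reduce the dimension of the space of solutions $T$ until only $\cS$ remains. For unmatched pairs the cosine is non-zero, and its sign serves as $\epsilon_{\mu\nu}$ if the choices are close enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The even case is Theorem~\ref{even}{\it (ii)}, so let $m$ not be even. Enlarge $H_0$ by orthonormal vectors $e_{\mu\nu}=e_{\nu\mu}$, one for each unmatched pair. Choose signs with $s_{\mu\nu}s_{\nu\mu}=-\epsilon_{\mu\nu}$. Form a set $G$ of sites, with vectors attached, as follows:
\begin{itemize}
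\item $2n^2$ sites at position $z_\emptyset$ carry a basis of $H_0$;
\item one site at $z_{\{\mu,\nu\}}$ carries $e_{\mu\nu}$, for each unmatched pair;
\item one site at $z_{\{\mu\}}$ carries $h_\mu+\sum_\nu s_{\mu\nu}e_{\mu\nu}$, for each $\mu$.
\end{itemize}
Give each site two indices of its own. The positions then define $\sigma$, and Lemma~\ref{lift} applies to $G\cup G'$. Let $V$ be the matrix of these vectors, and put $E={\rm ran}\,V^*\oplus\C^{G'}$.

By \eqref{res} and Lemma~\ref{cube}, each $B\in CP_m[E]$ splits as $V^*TV\oplus B'$, and \eqref{rel} determines $B'$ from the first summand. Non-resonance of the even sets $S$ gives $T=T_0\oplus{\rm diag}(t_{\mu\nu})$. Non-resonance of the odd sets gives $\ip{h_\mu}{T_0h_\nu}=0$ for matched pairs, and $t_{\mu\nu}=\epsilon_{\mu\nu}\ip{h_\mu}{T_0h_\nu}$ for the others. So $0\leq T_0\in\cS$, and $T_0$ determines $B$.

Conversely, given $0\leq T_0\in\cS$, these formulas define $T\geq0$. An entry of $V^*TV$ between positions $z_S$ and $z_{S'}$ vanishes unless $|S\triangle S'|\leq1$. Such positions resonate, and for them
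$$\rho_{\alpha\beta}^{-1}=\prod_{\mu\in S\triangle S'}\kappa_\mu\ ,\qquad\kappa_\mu=\frac{g(\psi(a_\mu))}{g(a_\mu)}\leq1\ .$$
The product is a positive semidefinite kernel in $(S,S')$, since it is a submatrix of $\bigotimes_\mu\left[\begin{smallmatrix}1&\kappa_\mu\\ \kappa_\mu&1\end{smallmatrix}\right]$. By Schur's product theorem, the matrix $B'$ defined by \eqref{rel} is positive semidefinite. Thus $CP_m[E]\cong K$.

It remains to prove the equivalences in Theorem~\ref{main}. If $m=\delta_{1/2}$ or $\ell$ is injective, the first two properties hold by \cite{A76,AC} and part {\it (i)}. Otherwise, $K=C_2$ and Lemma~\ref{noquad} rule out a quadratic parameterization. In both of our constructions, the element corresponding to $t$ has rank at least that of $\sum t_jA_j$. Taking $f=1$ and $A_1=\one$ gives extremal elements of rank at least $n$, for any $n$.
\end{proof}

\section{Extremal elements of large rank for $m$ even}

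From now on $m\neq\delta_{1/2}$ is even. For off-diagonal sites $\alpha=(i,j)$ and $\beta=(k,l)$, put
$$\pi_{\alpha\beta}=\rho_{\alpha\beta}\rho_{\alpha\beta'}=\frac{\rho_{\alpha\beta}}{\rho_{\alpha'\beta}}=\frac{g(x_i-x_k)g(x_i-x_l)}{g(x_j-x_k)g(x_j-x_l)}\ .$$
Since $\log g$ is even and strictly convex, $\pi_{\alpha\beta}=1$ exactly when $x_i=x_j$ or $x_i+x_j=x_k+x_l$. Call $x$ {\em separated} if the sums $x_i+x_j$, $i\leq j$, are distinct. This is a dense open condition.

The {\em doublet} on $\{\alpha,\alpha'\}$ is the configuration $v_\alpha=v_{\alpha'}=1\in\C$. It is balanced, rigid and regular. For separated $x$ it is flexible toward all other off-diagonal sites, by \eqref{flex}. It is also independent of any spanning configuration on such sites: if $\cD(X)=0$ and both rows of $X$ equal $e$, then $e_\beta=\pi_{\alpha\beta}e_\beta$ for all $\beta$.

\subsection{Complexification}

Given a configuration, put $p_\alpha=\overline{v_\alpha}$ and $q_\alpha=v_{\alpha'}$. With the bilinear dot product, it is balanced exactly when
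\begin{equation}\label{cx}
p_\alpha\cdot q_\beta=\theta_{\alpha\beta}\,p_\beta\cdot q_\alpha\ ,\qquad\theta_{\alpha\beta}:=\rho_{\alpha\beta'}=\theta_{\beta\alpha}^{-1}\ .
\end{equation}
Configurations on $I_1$ and $I_2$ are independent if the system
\begin{equation}\label{cxind}
p_\alpha\cdot Sq_\beta=\theta_{\alpha\beta}\,p_\beta\cdot S'q_\alpha\ ,\qquad\alpha\in I_1,\ \beta\in I_2\ ,
\end{equation}
forces $S=S'=0$. We now let $p$ and $q$ vary independently, so that \eqref{cx} and \eqref{cxind} make sense on any sets of sites. The following lemma is proved in the appendix.

\begin{lm}\label{pell}
There are arbitrarily large integers $n,r$ with $n^2-2r^2=1$, and for each such pair a list $\Pi$ of $n$ points of $\Z^2$, with repetitions and independent of $m$, with the following property.

Let $y\in\Z^N$, and let two families of sets $G$ of sites be given, all the sets being disjoint. Suppose that for each $G$ the points $(y_{\alpha_1},y_{\alpha_2})$, $\alpha\in G$, form a translate of $\Pi$ or of its reflection in the diagonal. Then for $x=\varepsilon y$ with small $\varepsilon>0$, each $G$ carries a solution $p_\alpha,q_\alpha\in\C^r$ of \eqref{cx} such that:

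\smallskip\noindent{\it (i)} for any non-zero numbers $t_\alpha$, the vectors $(p_\alpha,t_\alpha q_\alpha)$, $\alpha\in G$, are linearly independent;

\smallskip\noindent{\it (ii)} for two sets from different families, \eqref{cxind} has only the zero solution.
\end{lm}

Fix such $n,r,\Pi$, put $J=4r^2+n$, and let $N$ be large. Reserve one index $o$, and $2J$ further indices for disjoint off-diagonal sites $\mu_1,\dots,\mu_J$. From the rest form $L=\lfloor\sqrt N\rfloor$ groups of size $s=\lfloor(N-2J-1)/L\rfloor$. Let $y_i\in\{1,\dots,L\}$ be the group containing $i$, and put $y_i=0$ if there is none.

Each point of $\{1,\dots,L\}^2$ lies under $s^2$ sites, and $L^2/2-O(L)$ translates of $\Pi$ fit into the part of this square strictly above the diagonal. Each translate can be used $\lfloor s^2/n\rfloor$ times without using any site twice. We obtain sets $G_1,\dots,G_M$ such that all $G_c$ and $G_c'$ are disjoint and of the kind in Lemma~\ref{pell}, with
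\begin{equation}\label{M}
M=(1-o(1))\frac{N^2}{2n}\ .
\end{equation}
Let $I_c=G_c\cup G_c'$. Let $V_c^0$ be the direct sum of the $n$ doublets on $I_c$, regarded as a configuration in $\C^{2r}\supset\C^n$.

\begin{lm}\label{generic}
Let $x^0$ be separated. Arbitrarily close to $(x^0,V^0_1,\dots,V^0_M)$ there are a real $x$ and configurations $V_c$, balanced for $x$, such that:

\smallskip\noindent{\it (i)} the $V_c$ are pairwise independent;

\smallskip\noindent{\it (ii)} the columns of $V_c$ span $\C^{2r}$ after any pair $v_\alpha,v_{\alpha'}$ is deleted;

\smallskip\noindent{\it (iii)} for each $c$ and any $n$ of the sites $\mu_j$, the $n\times n$ matrix with entries $(1-\pi_{\mu_j\alpha})^{-1}$, $\alpha\in G_c$, is invertible.
\end{lm}

\begin{proof}
Let $x$ range over the connected open subset of $\C^N$ on which all $g(x_i-x_j)\neq0$. Order each $I_c$ in any way. Let $\cV$ be the set of $(x,p,q)$, with $p_\alpha,q_\alpha\in\C^{2r}$, that solve \eqref{cx} on each $I_c$ and satisfy the following condition: for each $\beta\in I_c$, the vectors $(p_\alpha,\theta_{\alpha\beta}q_\alpha)$ with $\alpha<\beta$ in $I_c$ are linearly independent. Whatever the orderings, $\cV$ contains the base point $(x^0,V^0)$, because $\theta_{\alpha\beta}/\theta_{\alpha'\beta}=\pi_{\alpha\beta}$.

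Given the earlier vectors, \eqref{cx} is a system of independent linear equations for $(p_\beta,q_\beta)$. So $\cV$ is built from the domain of $x$ by alternately removing a proper analytic subset and passing to a vector bundle. It is therefore a connected complex manifold. Near the base point it is the whole solution set of \eqref{cx}, and there it carries the antiholomorphic involution
$$(x,p_\alpha,q_\alpha)\mapsto(\overline x,\overline{q_{\alpha'}},\overline{p_{\alpha'}})\ .$$
The fixed points are the balanced configurations with real $x$. They form a totally real submanifold of maximal dimension through the base point, so a non-zero holomorphic function on $\cV$ vanishes on no open piece of it. Each of {\it (i)--(iii)} follows from finitely many maximal rank conditions. It thus suffices to verify each condition at one point of $\cV$, for one choice of the orderings.

For the independence of $V_c$ from the others, apply Lemma~\ref{pell} with $G_c,G_c'$ as one family and the remaining sets as the other. On each $I_d$ take the direct sum of the solutions on $G_d$ and $G_d'$. This point lies in $\cV$ by Lemma~\ref{pell}{\it (i)}, and Lemma~\ref{pell}{\it (ii)} applies to each of the four blocks of \eqref{cxind}.

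For {\it (ii)}, put $\alpha,\alpha'$ last. Forgetting their vectors is an open map from $\cV$ to the analogous connected manifold without these two sites. Since $n-1\leq2r\leq2n-2$, the latter contains a spanning configuration: an orthogonal sum of doublets and of orthonormal pairs $v_\beta,v_{\beta'}$.

Condition {\it (iii)} involves only $x$. Match the $n$ chosen sites $\mu_j$ with the sites $\alpha\in G_c$. Starting from $x^0$, move the two values of $x$ belonging to each $\mu_j$, keeping them apart, so that their sum tends to that of the matching $\alpha$. The diagonal entries of the matrix tend to infinity while the others stay bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{rank}}

{\it The upper bound.} For even $m$, the inner product is real on self-adjoint matrices. Hence the Hermitian self-adjoint maps form a real space of dimension $\binom{N^2+1}2$, and those annihilating $\one$ form one of dimension $\binom{N^2}2$. So $CP_m$ is a linear section of a cone of positive semidefinite matrices, of codimension $\binom{N^2}2$. After compression, so is $QMS_m$, with codimension $\binom{N^2-1}2$. If an element has rank $R$, the self-adjoint matrices supported on its range form a space of dimension $R^2$. For an extremal element this space meets the section in a line. Thus $R^2\leq\binom{N^2}2+1\leq N^4/2$.

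\smallskip
\noindent{\it The lower bound for $CP_m$.} Take $x$ and $V_c$ from Lemma~\ref{generic}, so close to the base point that $x$ is separated and each $V_c$, like $V_c^0$, is regular and flexible toward the other off-diagonal sites. Let $U_j$ be the doublet on $\{\mu_j,\mu_j'\}$. The direct sum $V$ of all $V_c$ and $U_j$ is regular, and its blocks are pairwise independent.

Fix $c$ and a self-adjoint $T\neq0$ on $\C^{2r}$. We claim that fewer than $n$ values of $j$ satisfy
\begin{equation}\label{blind}
\cD(V_c^*TP_{cj})\in\cN_{cj}\qquad\text{for all }P_{cj}\ .
\end{equation}
Let $E={\rm ran}\,V_c^*$, and choose $h$ with $e=V_c^*Th\neq0$. Suppose that \eqref{blind} holds, write $\mu=\mu_j$, and let $P_{cj}$ have the columns $\zeta h$ and $0$, with $\zeta\in\C$. Then some $f\in E$ satisfies $\zeta e_\alpha-f_\alpha=-\rho_{\alpha\mu}\overline{f_{\alpha'}}$ for all $\alpha\in I_c$. Solving these equations gives
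$$f_\alpha=\frac{\zeta e_\alpha+\overline\zeta\rho_{\alpha\mu}\overline{e_{\alpha'}}}{1-\pi_{\mu\alpha}}\ .$$
Combining $\zeta=1$ and $\zeta=i$ shows that $E$ contains the vector $\big(e_\alpha/(1-\pi_{\mu\alpha})\big)_\alpha$. Note that $\pi_{\mu\alpha}=\pi_{\mu\alpha'}$. If this happens for $n$ values of $j$, then by Lemma~\ref{generic}{\it (iii)} the restriction of $e$ to each pair $\{\alpha,\alpha'\}$ lies in $E$. By Lemma~\ref{generic}{\it (ii)} all these restrictions vanish. This contradicts $e\neq0$ and proves the claim.

The self-adjoint $T$ form a space of dimension $4r^2=J-n$. By the claim, we can therefore choose the $P_{cj}$ one at a time, each choice lowering the dimension of the space of solutions, until only $T=0$ satisfies $\cD(V_c^*TP_{cj})\in\cN_{cj}$ for all $j$. Do this for each $c$. For the doublets $U_1$ and $U_j$, $j>1$, choose the corresponding block $P'$ of $P$ so that $\cD(U_1^*P')$ is not of the form $\cD(U_1^*SU_j)$. This is possible because the former fill a space of dimension $4$ and the latter one of dimension $2$. By flexibility of the doublets, the opposite blocks of $P$ can be chosen so that $\cD(V^*P+P^*V)=0$, with all remaining blocks zero.

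Apply Lemma~\ref{link} to the curve \eqref{curve}. By \eqref{linkeq}, the scalars attached to the doublets all equal one number $t$, and then $T_c=t\one$ for each $c$. So $V_\tau$ is rigid for small $\tau\neq0$, and $B=V_\tau^*V_\tau$ is extremal of rank $2rM+J$.

The configuration $V_\tau$ is also regular. By the implicit function theorem, rigid balanced configurations of this rank persist for all nearby $x$. Since $x^0$ was any separated point, they exist for a dense open set of $\sigma$. By \eqref{M}, the rank is $(r/n-o(1))N^2$. Finally, $r/n\to1/\sqrt2$, and none of these counts depends on $m$.

\smallskip
\noindent{\it The lower bound for $QMS_m$.} The matrix $B$ is supported on a set $I$ of off-diagonal sites that avoid the index $o$. Define $B'$ on the sites $(o,j),(j,o)$, $j\neq o$, as follows. For $j\neq l$, put
$$B'_{(o,j)(o,l)}=-\sum_iB_{(i,j)(i,l)}\ ,$$
and define $B'_{(j,o)(l,o)}$ by \eqref{rel}. Let all diagonal entries equal one large constant, and let the other entries vanish. Then $\Psi=B+B'\in CP_m$, and $\Psi(\one)$ is diagonal by \eqref{unit}.

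The cone $QMS_m$ is closed and pointed, so $\cL_\Psi$ is a sum of extremal generators. Since $\C^I\subset\xi^\perp$, the restrictions of their matrices to $I\times I$ lie in $CP_m$, and they add up to $B$. As $B$ is extremal, one of them is a positive multiple of $B$. The corresponding generator has rank at least that of $B$. \qed

\section{Appendix}

Here we prove Lemma~\ref{pell}. Let $\circ$ denote the entrywise product. Call an $n\times n$ matrix $\theta$ with no zero entries {\em $r$-transversal} if
\begin{equation}\label{trans}
\dim\big[(E_1\otimes E_2)\cap\theta\circ(F_1\otimes F_2)\big]=\max\{0,2r^2-n^2\}
\end{equation}
for some, and hence for generic, $r$-dimensional subspaces $E_1,E_2,F_1,F_2$ of $\C^n$. This property is open, and it is unchanged when rows and columns are rescaled.

Let $k=n-r$ satisfy $1\leq k\leq2r-n$. Split the indices as $R\cup A_1\cup A_2$ with $|A_1|=|A_2|=k$. For an $R\times k$ matrix $Z$, put
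$$E^i(Z)=\{e\in\C^n\ :\ e_{A_i}=Z^Te_R\}\ .$$
Suppose that the rows of $\theta$ indexed by $A_i$ are all equal, and likewise the columns. Label this common row or column by $i$, and define the minors
$$M^{ij}_{st}=\theta_{st}\theta_{ij}-\theta_{it}\theta_{sj}\ ,\qquad s,t\in R\ .$$

\begin{lm}\label{reflect}
Suppose that $M^{12}$ and $M^{21}$ have no zero entries, and that their entrywise quotient is $k$-transversal. Then \eqref{trans} holds for $E_1=E^1(Z)$, $E_2=E^1(Z')$, $F_1=E^2(W)$ and $F_2=E^2(W')$, with generic $Z,Z',W,W'$.
\end{lm}

\begin{proof}
Consider the conditions $Y\in F_1\otimes F_2$ and $\theta\circ Y\in E_1\otimes E_2$. They express the rows and columns of $Y$ in $A_1\cup A_2$ through those in $R$, so $Y$ is determined by $X=Y_{RR}$. Each corner block is computed in two ways. The two results always agree on $A_1\times A_1$ and $A_2\times A_2$. On $A_1\times A_2$ and $A_2\times A_1$, they agree exactly when
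$$Z^T\Big[\frac{M^{12}_{st}}{\theta_{1t}}X_{st}\Big]W'=0\qquad{\rm and}\qquad W^T\Big[\frac{M^{21}_{st}}{\theta_{s1}}X_{st}\Big]Z'=0\ .$$
By hypothesis, these $2k^2$ equations generically have maximal rank. Their solution space therefore has dimension $\max\{0,|R|^2-2k^2\}$, and $|R|^2-2k^2=2r^2-n^2$.
\end{proof}

Define $(n_1,r_1)=(1,1)$ and $(n_{j+1},r_{j+1})=(n_j+2r_j,n_j+r_j)$, so that $n_j^2-2r_j^2=(-1)^j$. Let $\Sigma_1$ consist of one odd prime. Obtain the list $\Sigma_{j+1}$ from $\Sigma_j$ by appending $r_j$ copies of each of two new odd primes. Then $\Sigma_j$ has length $n_j$.

\begin{lm}\label{primes}
Let $w\neq0$ be real, and suppose that $|w|$ is not of the form $s/t$ with $s,t\in\Sigma_j$. Then the matrix
$$\theta^w_{st}=\frac{s-wt}{ws-t}\ ,\qquad s,t\in\Sigma_j\ ,$$
is $r_j$-transversal.
\end{lm}

\begin{proof}
The case $j=1$ is trivial. Direct expansion gives
$$\theta^w_{st}\theta^w_{ac}-\theta^w_{at}\theta^w_{sc}=\frac{w(w^2-1)(s-a)(t-c)(sa-tc)}{(ws-t)(wa-c)(wa-t)(ws-c)}\ .$$
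To pass from $j$ to $j+1$, take $R=\Sigma_j$, and let $A_1,A_2$ consist of the copies of the new primes $a_1,a_2$. The minors $M^{12}_{st}$ and $M^{21}_{st}$ are non-zero by unique factorization. Up to row and column factors, their quotient is $(sa_1-ta_2)/(sa_2-ta_1)=\theta^{a_2/a_1}_{st}$. This is $r_j$-transversal by induction, and Lemma~\ref{reflect} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pell}]
Take $j$ odd and $(n,r)=(n_{j+1},r_{j+1})$. Let $\Pi=R\cup A_1\cup A_2$, where $R$ consists of the points $(s,s)$, $s\in\Sigma_j$, and $A_i$ consists of $r_j$ copies of $(i,-i)$. Split each $G$ accordingly.

With $b=g''(0)>0$ and $x=\varepsilon y$,
$$\theta_{\alpha\beta}=1+\tfrac12b\varepsilon^2\big[(y_{\alpha_1}-y_{\beta_2})^2-(y_{\alpha_2}-y_{\beta_1})^2\big]+O(\varepsilon^4)\ .$$
Hence the minor of $\theta$ with rows at $z,z_0\in\Z^2$ and columns at $w,w_0\in\Z^2$ equals
$$-b\varepsilon^2\det(z-z_0,w-w_0)+O(\varepsilon^4)\ .$$
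The leading term is unchanged if the rows and the columns are translated separately. Consider $\theta$ on $G\times\widetilde G$ for two of our sets, possibly equal. Up to non-zero constant factors, $\varepsilon^{-2}M^{12}_{st}$ and $\varepsilon^{-2}M^{21}_{st}$ tend to $2s\mp t$ and $s\mp2t$, with the lower sign when exactly one of the two sets is reflected. These limits are non-zero, and their quotient is a multiple of $\theta^{\pm1/2}_{st}$. By Lemma~\ref{primes} and openness, the hypotheses of Lemma~\ref{reflect} hold for small $\varepsilon$.

For $G$ in the first family, take generic $Z,W$, and put $D_1={\rm diag}(\theta_{s1})$ and $D_2={\rm diag}(\theta_{2s})$. With blocks in the order $R,A_1,A_2$, define
$$Y=\begin{bmatrix}\one&D_1Z&W\\ Z^T&Z^TD_1Z&Z^TW\\ W^TD_2&\theta_{21}W^TZ&W^TD_2W\end{bmatrix}\ .$$
Then $Y_{\alpha\beta}=\theta_{\alpha\beta}Y_{\beta\alpha}$, since $\theta=1$ between sites at the same position. The columns of $Y$ lie in $E^1(Z)$ and its rows lie in $E^2(W)$. The submatrix with rows $R\cup A_2$ and columns $R\cup A_1$ has Schur complement $W^T{\rm diag}(M^{21}_{ss})Z$, which is invertible for generic $Z,W$. So $Y$ has rank $r$. A factorization $Y_{\alpha\beta}=p_\alpha\cdot q_\beta$ in $\C^r$ then solves \eqref{cx}, and both the $p_\alpha$ and the $q_\alpha$ span. For sets in the second family, do the same with $A_1$ and $A_2$ interchanged.

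Suppose that $\sum_\alpha c_\alpha(p_\alpha,t_\alpha q_\alpha)=0$ for a set in the first family. Then $(c_\alpha)$ annihilates $E^1(Z)$, so it vanishes on $A_2$. Also $(t_\alpha c_\alpha)$ annihilates $E^2(W)$, and such a vector is determined by its entries on $A_2$. So $c=0$. The second family is handled in the same way, and this proves {\it (i)}.

For $G$ in the first family and $\widetilde G$ in the second, the left side of \eqref{cxind} lies in $E^1(Z)\otimes E^1(Z')$, and the right side lies in $\theta\circ(E^2(W)\otimes E^2(W'))$. Here $Z',W'$ are the generic matrices belonging to $\widetilde G$. Since $2r^2<n^2$, Lemma~\ref{reflect} shows that both sides vanish. The vectors span, so $S=S'=0$. This proves {\it (ii)}.
\end{proof}

\end{document}
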